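# MINIMAL UNIVERSES FROM ITERATED LIMITS

Claude

*Autonomous unpublished manuscript*

The setting is Gödel–Bernays class theory, with the terminology of Friedman [2]. In calling $\langle M,A\rangle$ a *model of ZFC* we allow the predicate $A$ in the replacement scheme. An inner model $M$ is *minimal* when it has an amenable expansion $\langle M,A\rangle$ whose only transitive elementary submodel is itself; elementarity for classes is read formula by formula. It is a *locally generic* extension of $L$ when each of its elements lies in an extension of $L$ by set forcing. Finally, $V$ is *strongly minimal on the club* $C$ when $\langle V_\alpha,C\cap\alpha\rangle$ is a model of ZFC for no $\alpha\in C$.

We give a simpler proof of the main result of [2], with which Friedman answered a question of M. Stanley on minimal inner models that omit $0^\#$.

**Theorem** (Friedman). *If $0^\#$ exists and $V$ is strongly minimal on a club, then $L$ has a locally generic extension which is minimal.*

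The only earlier proof known to us is that of [2], and we keep its frame. A generic for a backwards Easton iteration is built along the Silver indiscernibles, guided by $\Sigma_m$ stability in $C$, and each stage works one level ahead to prepare for later limits. The conditions in [2] are "stability systems": infinitely many functions, subject to continuity requirements along tree orderings that they themselves define. These need a structure theory, and a double induction to match their orderings with true stability.

Here a condition is an arbitrary finite tuple of sequences, lower bounds are unions, and there are no orderings to match. We build class-length sequences $A_0,A_1,\dots$, each the pointwise limit of the entries of the one before, so that all are definable from $A_0$. Each stage contributes a whole generic, which also removes the counting of indiscernible parameters in [2].

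The coding by limits comes from Shoenfield [7]. Our forcing is a variant, with finitely many levels and a fixed top level, of one that Friedman used for another purpose in [3]. The way a stage inherits from earlier stages follows the true stages method as presented by Montalbán [6]. His property $(\clubsuit)$, which also occurs in [2], is our Lemma 1(b). No result of these papers is assumed.

**Definition.** A *sequence* is a function whose domain is an ordinal; its values are its *entries*. A *tower* is a tuple $p=(p^0,\dots,p^{n+1})$ of sequences, where $n<\omega$. Put $q\le p$ if $q$ has the same number of coordinates as $p$, $q^{n+1}=p^{n+1}$, and for each $m\le n$:

$$q^m\supseteq p^m,\text{ and every entry of }q^m\text{ beyond }p^m\text{ is a sequence extending }p^{m+1}.$$

This is a partial order. The coordinatewise union of a nonempty downward directed set of towers is a lower bound for that set. For $m\le n$ we can lengthen $p^m$ at will by appending copies of $p^{m+1}$.

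The club determines which towers are used at which stage. Fix $C$ on which $V$ is strongly minimal, and let $\langle c_\alpha\mid\alpha\in\mathrm{ORD}\rangle$ list its infinite members in order. Write $\mathcal V_\alpha=\langle V_{c_\alpha},C\cap c_\alpha\rangle$ and $\mathcal V_\infty=\langle V,C\rangle$, and let $\prec_m$ denote $\Sigma_m$-elementarity in the Lévy hierarchy.

**Definition.** We define $<_m$ and $d(\beta)$ by recursion on $\beta$. Put

$$\alpha<_m\beta\iff \alpha<\beta,\quad m\le d(\alpha),\quad\text{and}\quad \mathcal V_\alpha\prec_m\mathcal V_\beta,$$

and $S_m(\beta)=\{\alpha\mid\alpha<_m\beta\}$. Call $\beta$ an *$m$-limit* if it is a limit ordinal in which $S_m(\beta)$ is unbounded. Let $d(\beta)$ be the least $m<\omega$ such that $\beta$ is not an $m$-limit. Define $\alpha<_m\infty$ and $S_m(\infty)$ in the same way, and let $\le_m$ mean $<_m$ or $=$.

The hypothesis on $C$ is used only to see that $d(\beta)$ exists. Suppose $\beta$ were an $m$-limit for all $m$. Then $c_\beta$ is a limit ordinal above $\omega$. Given a function definable over $\mathcal V_\beta$ with domain in $\mathcal V_\beta$, take $m$ large and $\alpha<_m\beta$ with the domain and the parameters in $\mathcal V_\alpha$. All its values then lie in $\mathcal V_\alpha$. So $\mathcal V_\beta$ would be a model of ZFC.

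Note that $\beta$ is an $m$-limit exactly when $m<d(\beta)$.

**Lemma 1.** *Let $\gamma\le\infty$.*

(a) *$<_0$ is the usual order, and $<_{m+1}$ is contained in $<_m$. Each $<_m$ is transitive and linearly orders $S_m(\gamma)$.*

(b) *If $\alpha<\beta<_m\gamma$ and $\alpha<_{m+1}\gamma$, then $\alpha<_{m+1}\beta$.*

(c) *If $\gamma$ is an $m$-limit and $\alpha<_{m+1}\beta$ for all large $\beta\in S_m(\gamma)$, then $\alpha<_{m+1}\gamma$.*

(d) *$S_m(\gamma)$ is closed in $\gamma$, and $S_m(\infty)$ is unbounded.*

*Proof.* Part (a) is immediate. In (b) and (c) we have $\mathcal V_\alpha\prec_m\mathcal V_\beta\prec_m\mathcal V_\gamma$, so a $\Sigma_{m+1}$ statement $\varphi$ with parameters in $\mathcal V_\alpha$ persists upwards along this chain. In (b), if $\varphi$ holds in $\mathcal V_\beta$, then it holds in $\mathcal V_\gamma$ and hence in $\mathcal V_\alpha$. In (c), if $\varphi$ holds in $\mathcal V_\gamma$, then it holds in $\mathcal V_\beta$ once $\beta\in S_m(\gamma)$ is large enough to capture a witness, and hence in $\mathcal V_\alpha$.

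For (d), let $\beta<\gamma$ be a limit point of $S_m(\gamma)$. By the elementary chain theorem for $\Sigma_m$ formulas, $\mathcal V_\alpha\prec_m\mathcal V_\beta$ for all $\alpha\in S_m(\gamma)\cap\beta$. Hence $\mathcal V_\beta\prec_m\mathcal V_\gamma$ and $d(\beta)>m$, so $\beta<_m\gamma$. This also shows that $S_{m+1}(\infty)$ contains every limit point $\beta$ of $S_m(\infty)$ with $\mathcal V_\beta\prec_{m+1}\mathcal V_\infty$. Unboundedness follows by reflection and induction on $m$. $\dashv$

**Definition.** Let $\lambda$ be a limit ordinal, with $d(\lambda)=n+1$. Call $\beta$ *good for* $\lambda$ if $\beta<_n\lambda$, $d(\beta)=n$ and $S_{n+1}(\beta)=S_{n+1}(\lambda)$.

**Lemma 2.** *The ordinals good for $\lambda$ are unbounded in $\lambda$.*

*Proof.* Take any $\delta<_n\lambda$ above all members of $S_{n+1}(\lambda)$; such $\delta$ are unbounded in $\lambda$. Let $\gamma$ be least such that $\gamma\le_{n+1}\delta$ and $\gamma\not<_{n+1}\lambda$ (one candidate is $\delta$). Let $\beta$ be least such that $\delta<\beta\le_n\lambda$ and $\gamma\not<_{n+1}\beta$ (one candidate is $\lambda$). Then

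$$\gamma\le_{n+1}\alpha\quad\text{whenever}\quad\delta\le\alpha<_n\beta. \tag{$*$}$$

By Lemma 1(c), $\beta$ is not an $n$-limit. So $\beta<_n\lambda$ and $d(\beta)=n$. By Lemma 1(b), $S_{n+1}(\lambda)\subseteq S_{n+1}(\beta)$.

Suppose $\alpha\in S_{n+1}(\beta)\setminus S_{n+1}(\lambda)$. If $\alpha\ge\delta$, then $\gamma\le_{n+1}\alpha$ by $(*)$. If $\alpha<\delta$, then $\alpha<_{n+1}\delta$ by Lemma 1(b), as $\delta<_n\beta$; so again $\gamma\le_{n+1}\alpha$, by the choice of $\gamma$ and Lemma 1(a). In both cases $\gamma<_{n+1}\beta$, a contradiction. Thus $\beta$ is good. $\dashv$

We turn to the iteration. Let $\mathcal P$ be the iteration over $L$, with direct limits at inaccessibles and inverse limits at other limits, which is trivial except at the Mahlo cardinals $\kappa$ of $L$. There it uses

$$Q_\kappa=\text{the towers in }H(\kappa)^{L[G_\kappa]},$$

with a greatest element adjoined. Here $G_\kappa$ is the $\mathcal P_\kappa$-generic, and we write $G_{\kappa+1}=G_\kappa*g_\kappa$.

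We use the basic facts about Easton iterations [1]. For Mahlo $\kappa$, the forcing $\mathcal P_\kappa$ is $\kappa$-c.c., and $\mathcal P_\kappa=\bigcup_{\xi<\kappa}\mathcal P_\xi\subseteq L_\kappa$ once trivial coordinates are dropped. So $\kappa$ is regular in $L[G_\kappa]$, and $Q_\kappa$ is ${<}\kappa$-closed there. If $\kappa$ is Mahlo or $\omega$, then any later $\mathcal P_\mu$ factors as $\mathcal P_{\kappa+1}$ followed by a ${\le}\kappa$-closed forcing.

Put $i_0=\omega$, and let $i_1<i_2<\cdots$ enumerate the class $I$ of Silver indiscernibles. We shall construct generics $G_\kappa$ over $L$, each extending the earlier ones, and towers $w_\alpha$ for $\alpha\in\mathrm{ORD}$. What stage $\alpha\le\infty$ inherits at level $m$ is

$$u^m_\alpha=\bigcup\{w^m_\beta\mid\beta<_m\alpha\}.$$

The requirements on $w_\alpha$ are as follows, where $n=d(\alpha)$.

1. $w_\alpha\le(u^0_\alpha,\dots,u^{n+1}_\alpha)$.

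2. For $m\le n$, the first entry of $w^m_\alpha$ beyond $u^m_\alpha$ is $u^{m+1}_\alpha{}^\frown\langle i_\alpha\rangle$.

3. $w_\alpha$ is the coordinatewise union of the towers in $g_{i_{\alpha+1}}$. In particular, by genericity, $w^m_\alpha$ has length $i_{\alpha+1}$ for $m\le n$.

**Lemma 3.** *Let $\alpha\le\infty$, and suppose requirement 1 holds below $\alpha$. Then the $w^m_\beta$ with $\beta<_m\alpha$ form an increasing chain, and every entry of their union $u^m_\alpha$ is a sequence. If $\beta<_{m+1}\alpha$, then every entry of $u^m_\alpha$ beyond $w^m_\beta$ extends $w^{m+1}_\beta$.*

*Proof.* If $\beta<\gamma$ are in $S_m(\alpha)$, then $\beta<_m\gamma$, so $w^m_\beta\subseteq u^m_\gamma\subseteq w^m_\gamma$.

Given $\xi\in\operatorname{Dom}u^m_\alpha$, take the least $\gamma<_m\alpha$ with $\xi\in\operatorname{Dom}w^m_\gamma$. Then $\xi\notin\operatorname{Dom}u^m_\gamma$ and $m\le d(\gamma)$. By requirement 1, $u^m_\alpha(\xi)$ is a sequence extending $u^{m+1}_\gamma$. If $\beta<_{m+1}\alpha$ and $\xi\notin\operatorname{Dom}w^m_\beta$, then $\beta<\gamma$. Lemma 1(b) gives $\beta<_{m+1}\gamma$, so $u^{m+1}_\gamma\supseteq w^{m+1}_\beta$. $\dashv$

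*Proof of the Theorem, granting 1–3.* Let $M=\bigcup_\kappa L[G_\kappa]$. This class is transitive, almost universal and closed under the Gödel operations, and it contains a wellordering of each of its elements. So it is an inner model of ZFC, and it is plainly a locally generic extension of $L$.

Let $A_m=u^m_\infty$. By Lemma 1(d) and requirement 3, this function is defined on all ordinals. Every initial segment of $A_0$ lies in $M$, so $\langle M,A_0\rangle$ is amenable. Given $\xi$, apply Lemma 3 to some $\beta<_{m+1}\infty$ with $\xi<i_{\beta+1}$. This gives

$$A_{m+1}(\xi)=x\iff A_m(\eta)(\xi)=x\text{ for all sufficiently large }\eta.$$

Hence each $A_m$ is definable over $\langle M,A_0\rangle$ without parameters.

Suppose $N$ is a transitive proper elementary submodel of $\langle M,A_0\rangle$. It omits some ordinal, since otherwise it contains every $V^M_\xi$. Let $\alpha$ be least with $i_{\alpha+1}\notin N$. Put $m=d(\alpha)+1$, so that $\alpha\notin S_m(\infty)$, and let $\beta$ be the least member of $S_m(\infty)$ above $\alpha$.

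Then $S_m(\beta)=S_m(\infty)\cap\alpha$, and by closure this set is empty or has a largest element $\gamma<\alpha$. So the length $\xi$ of $u^m_\beta$ is $0$ or $i_{\gamma+1}$, and in either case $\xi\in N$. By elementarity and requirement 2, $N$ contains

$$A_m(\xi)=u^{m+1}_\beta{}^\frown\langle i_\beta\rangle.$$

As $N$ is transitive and $i_\beta\ge i_{\alpha+1}$, we get $i_{\alpha+1}\in N$, a contradiction. $\dashv$

To meet the requirements we need Silver's basic results on $I$ [5, Chapter 18]. The class $I$ is a club of Mahlo cardinals of $L$. Each $x\in L$ is the value of a Skolem term at finitely many indiscernibles, which can be taken below $i_\lambda$ if $\lambda$ is a limit and $x\in L_{i_\lambda}$. Each increasing map $I\to I$ extends to an elementary embedding $L\to L$, whose critical point is the first indiscernible moved.

The next lemma is the usual way of building generics from these facts (compare [2], [4]). We include its proof.

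**Lemma 4.** (a) *Let $i=i_\alpha$ and $j=i_{\alpha+1}$. Every generic $G_{i+1}$ extends to a generic $G_j$, and every $p\in Q_j$ then belongs to a $Q_j$-generic over $L[G_j]$.*

(b) *Let $i=i_\lambda$ with $\lambda$ a limit, and let $G_j$, for $j\in I\cap i$, be generics extending one another. Then their union $G_i$ is generic. If $D\in L[G_i]$ is dense in $Q_i$, then for all large $j\in I\cap i$ some subset of $D$ belongs to $L[G_j]$ and is dense in $Q_j$.*

*Proof.* (a) Both assertions ask for a generic, below a given condition, for a ${\le}i$-closed forcing over a model $W$, namely $L[G_{i+1}]$ or $L[G_j]$. Each dense set in $W$ has a name in $L_{i_{\alpha+\omega}}$. That name has the form $t(\vec\xi,i_{\alpha+1},\dots,i_{\alpha+k})$, with $t$ a Skolem term and $\vec\xi\le i$. For fixed $t$ and $k$, the dense sets so named form a family in $W$ of size at most $i$ there. By closure, any condition has an extension lying below a member of each set in this family. Treating the countably many pairs $(t,k)$ in turn gives a descending $\omega$-sequence which generates a generic.

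(b) By the chain condition, each maximal antichain of $\mathcal P_i$ in $L$ is contained in some $\mathcal P_j$. So $G_i$ is generic.

Write a name for $D$ as $t(\vec a,\vec b)$, with indiscernibles $\vec a<i\le\vec b$, and let $j=i_\beta\in I\cap i$ be above $\vec a$. Let $\pi:L\to L$ be the embedding that fixes $I\cap j$ and sends $i_{\beta+\xi}$ to $i_{\lambda+\xi}$ for all $\xi$. It has critical point $j$, sends $j$ to $i$, and has the name in its range. Since $\pi[G_j]=G_j\subseteq G_i$, it lifts to an elementary $\pi:L[G_j]\to L[G_i]$ by $\sigma^{G_j}\mapsto\pi(\sigma)^{G_i}$. So $D=\pi(\bar D)$ for some $\bar D\in L[G_j]$ dense in $Q_j$. As $\pi$ fixes $H(j)^{L[G_j]}$ pointwise, $\bar D\subseteq D$. $\dashv$

**The Construction.** The recursion refers only to $I$ and the class $R=\{(m,\alpha,\beta)\mid\alpha<_m\beta<\infty\}$. We carry it out in $L[0^\#,R]$ and always make the least choice in the canonical wellordering of that model. The generic $G_{i_0+1}$ is trivial.

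**$G_{i_\lambda+1}$, for $\lambda$ a limit.** Let $G_{i_\lambda}$ be the union of the earlier generics, and put

$$g_{i_\lambda}=\{p\in Q_{i_\lambda}\mid w_\beta\le p\text{ for some }\beta\text{ good for }\lambda\}.$$

Lemma 5 below shows, from the requirements below $\lambda$, that this is generic.

**$G_{i_{\alpha+1}+1}$ and $w_\alpha$.** Let $j=i_{\alpha+1}$ and $n=d(\alpha)$. Extend $G_{i_\alpha+1}$ to $G_j$ by Lemma 4(a).

Each $u^m_\alpha$ is a sequence of rank at most $i_\alpha$, and it belongs to $L[G_{i_\alpha+1}]$. For $m<n$ the ordinal $\alpha$ is a limit, and this membership is part of Lemma 5. For $m\ge n$ the set $S_m(\alpha)$ is empty or has a largest element $\beta$, by Lemma 1(d), so $u^m_\alpha$ is empty or equals $w^m_\beta$.

Thus $(u^0_\alpha,\dots,u^{n+1}_\alpha)\in Q_j$. Extend this condition by appending the entry $u^{m+1}_\alpha{}^\frown\langle i_\alpha\rangle$ to $u^m_\alpha$, for each $m\le n$. By Lemma 4(a), choose a generic $g_j$ containing the result, and let $w_\alpha$ be its coordinatewise union. Requirements 1–3 hold at $\alpha$.

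**Lemma 5.** *Let $\lambda$ be a limit, and suppose 1–3 hold below $\lambda$. Then $g_{i_\lambda}$ is $Q_{i_\lambda}$-generic over $L[G_{i_\lambda}]$, and $u^m_\lambda\in L[G_{i_\lambda+1}]$ for $m<d(\lambda)$.*

*Proof.* Let $d(\lambda)=n+1$, and let $\beta<\alpha$ both be good for $\lambda$. Then $\beta<_n\alpha$ and $S_{n+1}(\beta)=S_{n+1}(\alpha)$. We check that

$$(u^0_\alpha,\dots,u^{n+1}_\alpha)\le w_\beta.$$

We have $u^m_\alpha\supseteq w^m_\beta$ for $m\le n$, and $u^{n+1}_\alpha=u^{n+1}_\beta=w^{n+1}_\beta$. For $m<n$, the condition on new entries is given by Lemma 3. An entry of $u^n_\alpha$ beyond $w^n_\beta$ is also beyond $w^n_\gamma$ for every $\gamma\in S_{n+1}(\beta)=S_{n+1}(\alpha)$. By Lemma 3 it is a sequence extending each such $w^{n+1}_\gamma$, and hence their union $w^{n+1}_\beta$. This proves the inequality.

By requirement 1, $w_\alpha\le w_\beta$. So the $w_\beta$ with $\beta$ good form a descending chain in $Q_{i_\lambda}$, and $g_{i_\lambda}$ is a filter.

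Let $D\in L[G_{i_\lambda}]$ be dense. By Lemma 2 there is a good $\beta$ so large that Lemma 4(b) applies to $j=i_{\beta+1}$. Then $g_j$ contains some $p\in D$. By requirement 3, $w_\beta\le p$, so $p\in g_{i_\lambda}$.

Finally, for $m\le n$ the good ordinals form a cofinal subset of $S_m(\lambda)$. So $u^m_\lambda$ is the union of the coordinates $p^m$ of the towers $p\in g_{i_\lambda}$, and it belongs to $L[G_{i_\lambda+1}]$. $\dashv$

This completes the construction and the proof of the Theorem.
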